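# The smoothed complexity of inconsistent A\* is Θ(κn³)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yao proved that A\* with an arbitrary heuristic performs O(κn²m) expansions in expectation on a simple graph with n nodes and m edges, when the edge weights are independent with densities on [0,1] bounded by κ. They conjectured O(κn²) and asked for lower bounds. We determine the answer. Every node is expanded at most 15κn² times in expectation, so the total is O(κn³) for every m. A matching lower bound holds for κ from 1 up to exponential in n, even on sparse acyclic graphs, and with an admissible heuristic when κ ≥ 2. This disproves the conjecture. We also obtain the tight bound Θ(κn²m) for edge scans, a bound that scales with the inconsistency of the heuristic, and tight bounds for Dijkstra's algorithm with negative weights.

## 1. Introduction

### Model

Let G = (V,E) be a simple graph with n nodes, m edges, a start s and a goal t. Simple means that there are no loops or parallel edges; opposite arcs are allowed. Graphs are directed unless stated otherwise. The heuristic h: V → ℝ is arbitrary, but is fixed before the weights are drawn.

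A\* keeps labels g(v), initially 0 at s and ∞ elsewhere, and a set OPEN, initially {s}. An *expansion*, or iteration, removes from OPEN a node u minimizing g(u) + h(u) and *scans* each edge e = (u,v). If g(u) + w_e < g(v), it sets g(v) = g(u) + w_e and puts v in OPEN, even if v was expanded before. The algorithm stops when it selects t.

The *exhaustive run* ignores this stopping rule and continues until OPEN is empty. Let N_v be the number of expansions of v in the exhaustive run. The ordinary run is an initial segment of the exhaustive run, so upper bounds on N_v apply to both.

As in [CY], an instance is *κ-smoothed* if the weights w_e are independent and have densities p_e: [0,1] → [0,κ]. Necessarily κ ≥ 1.

### Previous results

Martelli [M] showed that A\* can need exponentially many expansions with an admissible but inconsistent heuristic. For integer weights at most W, the number is O(n²W); see Felner et al. [F+]. Modified algorithms have better worst-case guarantees [M, H+], but our subject is A\* itself.

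The best smoothed bound we know of is that of Chen and Yao [CY]: O(κn²m) expected expansions, which is O(κn⁴) on dense graphs. They prove the same bound for Dijkstra's algorithm with negative weights. They conjecture that O(κn²) holds, by analogy with the integer case, and leave lower bounds open.

### New results

**Theorem 1 (upper bound).** In every κ-smoothed instance, directed or undirected, E N_v ≤ 15κn² for every node v. Hence A\* performs at most 15κn³ expansions and O(κn²m) edge scans in expectation.

This improves the bound of [CY] by a factor of order m/n. Their bound on the number of iterations now covers all edge scans as well. Both bounds in Theorem 1 are optimal.

**Theorem 2 (lower bound).** Let n ≥ 40, 2n ≤ m ≤ n(n−1)/2 and 1 ≤ κ ≤ (3/2)^⌊n/40⌋. There is a κ-smoothed instance with n nodes and m edges on which the ordinary run of A\* performs Ω(κn³) expansions and Ω(κn²m) edge scans in expectation. Moreover:

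- Every weight is uniform on an interval of length 1/κ.
- The heuristic is nonnegative. It is admissible with probability 1 if κ ≥ 2, and with probability at least 1 − e^(−n/10) in all cases.
- The bound Ω(κn³) also holds on an acyclic graph of bounded degree, and on its undirected version.

Some upper limit on κ is necessary, because the number of expansions is always bounded by a function of n.

Theorem 1 is a special case of a more general bound. The *spread* of a weight vector w is the maximum, over reachable nodes v, of the label of v at its first expansion minus the distance d_w(s,v).

**Theorem 3.** Let the weights be independent and nonnegative, with densities bounded by κ, on a simple directed or undirected graph. If the spread is almost surely at most Δ, then

E N_v ≤ 2 + 15κnΔ for every node v.

The hypothesis on the spread holds, in particular, if almost surely h(u) ≤ d_w(u,v) + h(v) + Δ for all u and v.

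Thus a heuristic that violates consistency by at most Δ along any path causes O(n + κn²Δ) expected expansions. Section 5 transfers the upper and lower bounds to Dijkstra's algorithm.

### Ideas and credit

We use the bottleneck order on paths and its connection with Pareto optimality, both due to [CY]. Lemma 8 and Case 1 of Lemma 9 adapt the loser-gap method of Beier, Röglin and Vöcking [BV2, BRV]. That method ordinarily pays for a union bound over all m edges.

Our new step is to charge each improvement of a label to the *lighter* of the two edges by which the old and new paths merge. After that edge is resampled, it can essentially be recovered from its tail. This replaces the sum over edges by a sum over nodes. One of the resulting terms is controlled by the number of expansions itself, which gives an inequality that we can solve.

The lower bound builds on the knapsack instances with exponentially growing weights of Beier and Vöcking [BV1], and on the idea of copying Pareto sets from Brunsch and Röglin [BR]. All proofs below are self-contained.

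## 2. The paths that A\* expands

Unless other endpoints are specified, a *path* is a simple path starting at s. Write P[v] for the prefix of P ending at v, and P[u,v] for its subpath from u to v. A path counts as a prefix of itself. If P ends at v, let w(P) be its length and put f(P) = w(P) + h(v).

Call w *generic* if its entries are positive and distinct, and distinct paths have distinct f-values. Distinct paths have distinct edge sets, so w is almost surely generic. All weight vectors in this section are generic.

For paths P and Q, define

β(P|Q) = max { f(A) : A is a prefix of P but not of Q },

with max ∅ = −∞. Write P ≺ Q if β(P|Q) < β(Q|P). We add a subscript w when the weights need to be specified.

This is a strict total order. To see this, rank all paths by increasing f-value, and give P the key Σ 2^rank(A), summed over the prefixes A of P. Then P ≺ Q exactly when P has the smaller key. The words "first", "next" and "precedes" refer to this order.

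**Lemma 4.**

1. A proper prefix of P precedes P.
2. Let Q⁻ be Q without its last edge. If Q⁻ ≺ R and f(Q) < f(R), then Q ≺ R.
3. If P avoids the edge e and P ≺ Q, then P ≺ Q still holds after w_e is increased.

*Proof.* Part 1 is immediate.

For part 2, we may assume by part 1 that Q is not a prefix of R. Then β(R|Q) = β(R|Q⁻) > β(Q⁻|R). Since Q⁻ ≺ R, the path R is not a prefix of Q⁻, so also β(R|Q⁻) ≥ f(R) > f(Q). Finally, β(Q|R) = max{β(Q⁻|R), f(Q)}.

For part 3, β(P|Q) is unchanged and β(Q|P) does not decrease. ∎

A path P ending at z is a *record at z* if no shorter path to z precedes it. The records at z have decreasing lengths. The first record is the first path to z, and the last is the shortest path.

**Lemma 5.** Every prefix of a record is a record.

*Proof.* Let P end at z, and let A = P[a]. Suppose that a path B to a satisfies B ≺ A and w(B) < w(A). Let y be the last node of P[a,z] that lies on B, and let Q be B[y] followed by P[y,z]. Then Q is simple.

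We have w(B[y]) ≤ w(B) < w(A) ≤ w(P[y]). Hence, for every v on P[y,z], the prefix Q[v] is shorter than P[v], and

f(Q[v]) < f(P[v]) ≤ β(P|Q).

Every other prefix of Q is a prefix of B. If it is not a prefix of P, its f-value is at most β(B|A) < β(A|B).

The nodes of Q after y are not on A. So every common prefix of A and Q is a prefix of B, which gives β(A|B) ≤ β(P|Q). Altogether Q ≺ P and w(Q) < w(P), so P is not a record. ∎

Associate with each label the route that produced it. When A\* expands a node, we say that it expands this route.

**Lemma 6.** The exhaustive run expands exactly the records, once each, in the order ≺. In particular, N_z is the number of records at z.

*Proof.* List the records at all nodes as R₁ ≺ R₂ ≺ ⋯. The trivial path R₁ is expanded first. Suppose that the expansions so far are R₁,…,R_j.

A non-simple one-edge extension of some R_i never improves a label, because the relevant prefix of R_i has already been expanded. So the label of each node comes from the shortest path to it among R₁ and the simple one-edge extensions of R₁,…,R_j. The node is in OPEN exactly when this path has not been expanded.

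If all records have been expanded, then so have all shortest paths, and OPEN is empty. Otherwise let R = R_{j+1}. By Lemma 5, R extends an expanded record by one edge. If a shorter such extension Q had the same endpoint, Lemma 4(2) would give Q ≺ R, which is impossible for a record R. So R is the path of a node in OPEN.

Suppose A\* selects a different path P. Then f(P) < f(R), so P ≺ R by Lemma 4(2). As P has not been expanded, it is not a record. The first path with the same endpoint that is shorter than P is therefore a record preceding P. This record has already been expanded, contradicting the fact that P gives the current label. ∎

The spread is therefore the largest difference in length between two records at the same node.

We can now prove the last sentence of Theorem 3. Let P ≺ P′ be records at z. For some node u on P′,

w(P) + h(z) ≤ β(P|P′) < β(P′|P) = f(P′[u]) ≤ w(P′) − d_w(u,z) + h(u).

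Hence w(P) − w(P′) < h(u) − h(z) − d_w(u,z) ≤ Δ.

## 3. The upper bound

Fix a node z reachable from s, and a number δ > 0. Call a weight vector *good* if it is generic and has spread at most Δ. Let w^{e,θ} denote w with its e-th entry replaced by θ. All sets below are defined by finitely many linear inequalities, so they are measurable. In an undirected graph, e = (u,v) means that the path under discussion traverses e from u to v.

### 3.1 Changing one weight

For x > d_w(s,z), let ρ_w(x) be the first path to z of length less than x. It is a record. If P is a record at z other than the last, then the next record at z is ρ_w(w(P)).

**Lemma 7.** Let w⁻ and w⁺ be generic vectors that differ only at e, with w⁻_e < w⁺_e.

1. If P is a w⁺-record at z that contains e, and x = w⁺(P), then ρ_{w⁻}(x) exists and contains e.
2. If ρ_{w⁻}(x) avoids e, then ρ_{w⁺}(x) = ρ_{w⁻}(x).
3. A w⁻-record at any node that avoids e is also a w⁺-record.

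*Proof.* In part 1, w⁻(P) < x, so T = ρ_{w⁻}(x) exists. Suppose T avoids e. Then T precedes P under w⁻, and hence under w⁺ by Lemma 4(3). Also w⁺(T) < x. This contradicts P being a w⁺-record.

For parts 2 and 3, consider a path that avoids e. Increasing w_e leaves its length unchanged and shortens no other path. By Lemma 4(3), it acquires no new predecessors in ≺. ∎

Fix a vector w. A pair (θ,P) is an *e-exit at level x* if w^{e,θ} is good and the following hold under w^{e,θ}:

- P is a record at z, contains e, and has length x;
- the next record at z, if there is one, avoids e;
- at least one record at z avoids e.

**Lemma 8.** For each e and x there is at most one e-exit at level x. Consequently, for every measurable family 𝓕 of e-exits,

∫ #{P : (θ,P) ∈ 𝓕} dθ = Lebesgue measure of the set of levels of 𝓕.  (1)

*Proof.* Let (θ,P) and (θ′,P′) be e-exits at level x. If θ = θ′, then P = P′ by genericity. If θ < θ′, apply Lemma 7(1) to P′. It shows that under w^{e,θ} the first path to z of length less than x exists and contains e. This path is the next record after P, a contradiction.

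For each fixed P containing e, the level is θ plus a constant. Change variables for each P separately and sum to obtain (1). ∎

### 3.2 Charging steps to edges

A *step* is a pair (P,P′) of consecutive records at z, with P ≺ P′. Its *gap* is w(P) − w(P′) > 0.

Let v be the first node of the longest common suffix of P and P′; possibly v = z. The two paths enter v by different edges. **Charge the step to the lighter of these two edges.** The charged edge lies on exactly one of the two paths. Call the step *leaving* if this edge lies on P, and *entering* if it lies on P′.

For good w, let X_e(w) be the number of steps with gap less than δ that are charged to e. For other w, put X_e(w) = 0. For good w the gaps sum to at most Δ, so

N_z(w) ≤ 1 + Δ/δ + Σ_e X_e(w).  (2)

The core of the proof is the following deterministic inequality.

**Lemma 9.** For every good w,

Σ_e ∫₀^∞ X_e(w^{e,θ}) dθ ≤ 7nΔ + δ Σ_{u∈V} N_u(w).

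*Proof.* Write d = d_w(s,z). We split the left side into three contributions. Only values of θ for which w^{e,θ} is good contribute.

**Case 1: θ > w_e. The contribution is at most 6nΔ.**

Suppose X_e(w^{e,θ}) > 0. Then some record at z under w^{e,θ} avoids e. Consider the maximal runs of consecutive records at z that contain e. Each run ends in an e-exit, and each step charged to e enters or leaves a run. Thus X_e(w^{e,θ}) is at most twice the number of e-exits with first coordinate θ.

Let L_e be the set of levels of e-exits with θ > w_e. By (1), the contribution is at most 2Σ_e |L_e|, where |·| is Lebesgue measure. Every x ∈ L_e has two properties.

(a) The path ρ_w(x) exists and contains e. This is Lemma 7(1).

(b) |x − d_e| ≤ Δ, where d_e is the length of the shortest path to z avoiding e. Indeed, d_e does not depend on θ. Under w^{e,θ}, the last record has length at most d_e, and a record avoiding e has length at least d_e. Both lengths are within Δ of x.

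Let P₁ be the first record at z under w. By (a), all levels exceed d. The interval (d, w(P₁)] has length at most Δ, and by (a) each of its points belongs to at most n sets L_e. This accounts for at most nΔ in Σ_e |L_e|.

For x > w(P₁) we have ρ_w(x) = P₁. So only the edges of P₁ have such levels, and by (b) each accounts for at most 2Δ. Therefore Σ_e |L_e| ≤ 3nΔ.

**Case 2: θ < w_e, leaving steps. The contribution is at most nΔ.**

Let (P,R) be a leaving step charged to e under w^{e,θ}. Then (θ,P) is an e-exit, say at level x. Since R avoids e, Lemma 7(2) gives

R = ρ_w(x).

Also x ∈ (d, d+Δ]. The lower bound holds because x > w(R). The upper bound holds because w^{e,θ} is good and its distance from s to z is at most d.

By (1), it suffices to show that each x arises in this way for at most n edges. We show that no two such edges have the same tail.

Suppose that e₁ = (u,v₁) and e₂ = (u,v₂) are two such edges. Since G is simple, v₁ ≠ v₂. For i = 1,2, let w_i = w^{e_i,θ_i} be the corresponding vector and (P_i,R) the corresponding step. Both steps have the same second path R = ρ_w(x). This path contains v₁ and v₂ and avoids e₁ and e₂. Assume that v₁ comes before v₂ on R. By the charging rule, θ₂ is less than the weight of the edge of R entering v₂. Hence

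θ₂ < w(R[v₁,v₂]).  (3)

Write P₁ = A · e₁ · R[v₁,z], where A ends at u, and define

Q = A · e₂ · R[v₂,z].

Since P₁ is simple, A is disjoint from R[v₁,z]. Thus Q is simple, and A avoids both e₁ and e₂. By (3),

w₂(Q[y]) < w₁(P₁[y]) for every y on R[v₂,z].  (4)

In particular, w₂(Q) < x.

The common prefixes of Q and R are exactly those of A and R, and the same is true for P₁ and R. Prefixes of A and of R have the same f-values under w₁ and w₂. Together with (4), this gives

β_{w₂}(Q|R) ≤ β_{w₁}(P₁|R) < β_{w₁}(R|P₁) = β_{w₂}(R|Q).

So under w₂, the path Q precedes R and has length less than x. But R = ρ_{w₂}(x), a contradiction.

**Case 3: θ < w_e, entering steps. The contribution is at most δ Σ_u N_u(w).**

Let w′ = w^{e,θ}, and let (P,P′) be an entering step under w′ with gap less than δ, charged to e = (u,v). Write

P′ = A · e · P[v,z].

Both A and P avoid e. By Lemmas 5 and 7(3), A is a record at u under w. We claim:

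(∗) Under w, the path P is the shortest path to z that precedes A.

First work under w′. Since P ≺ P′, among the prefixes belonging to exactly one of P and P′, the one with the largest f-value belongs to P′. It cannot end at a node y of P[v,z], because f(P[y]) > f(P′[y]) for these nodes. So it is a prefix of A. Moreover, P has the same common prefixes with A as with P′. It follows that P ≺_{w′} A. Lemma 4(3) then gives P ≺_w A.

Now let Q be any path to z with Q ≺_w A. Lemma 4(3), applied to A, shows that Q ≺_{w′} A, and hence Q ≺_{w′} P′. Since P′ = ρ_{w′}(w(P)), we obtain w(Q) ≥ w′(Q) ≥ w(P). This proves (∗).

By (∗), with w fixed, the record A determines P; write P = P_A. Since G is simple, the pair (A,v) determines both e and the step. Let Θ(A,v) be the set of θ for which this step is counted in the present case. The contribution is Σ_{A,v} |Θ(A,v)|.

For θ ∈ Θ(A,v), put ξ = w(P_A[v]) − θ. The gap of the step equals ξ − w(A), so

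w(A) < ξ < w(A) + δ.  (5)

Let v⁻ be the node before v on P_A. The charging rule says that 0 < θ < w_{(v⁻,v)}, so

w(P_A[v⁻]) < ξ < w(P_A[v]).  (6)

For fixed A, the intervals in (6) are disjoint for different v. Each map θ ↦ ξ preserves measure, so (5) gives Σ_v |Θ(A,v)| ≤ δ. There are Σ_u N_u(w) choices of the record A. This completes Case 3 and the proof. ∎

### 3.3 Proofs of Theorems 3 and 1

Now let w be random. It is almost surely good. By independence,

E X_e(w) = E ∫ X_e(w^{e,θ}) p_e(θ) dθ ≤ κ E ∫ X_e(w^{e,θ}) dθ.

Combining this with (2) and Lemma 9 gives

E N_z ≤ 1 + Δ/δ + 7κnΔ + κδ Σ_u E N_u.

Let M = max_u E N_u. It is finite because there are finitely many paths. Choose z attaining this maximum and take δ = 1/(4κn). Then

M ≤ 1 + 11κnΔ + M/4.

Hence M ≤ 2 + 15κnΔ, which proves Theorem 3.

In a κ-smoothed instance, all path lengths lie in [0, n−1], so we may take Δ = n−1. Since κ ≥ 1, this gives M ≤ 15κn². The expected number of edge scans is at most Σ_v outdeg(v) · E N_v. This is at most mM, or 2mM for undirected graphs. Theorem 1 follows. ∎

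## 4. The lower bound

Put k = ⌊n/40⌋, r = 3k and σ = 1/κ.

### 4.1 Construction

The graph has three consecutive parts.

1. **A chain of r triangles.** There are nodes v₀ = s, v₁,…,v_r and q₁,…,q_r. Triangle i consists of a *direct edge* v_{i−1} → v_i and a *detour* v_{i−1} → q_i → v_i.
2. **A tail** v_r → z₁ → ⋯ → z_k.
3. **A final path** from z_k to t with ℓ = n − 7k − 1 edges. Note that ℓ ≥ 32k and ℓ ≥ 4n/5.

This graph is acyclic and has bounded degree, n nodes and n − 1 + 3k edges. We add further edges in Section 4.4.

Detour edges are uniform on [0,σ]. The edges of the tail and the final path are uniform on [1−σ,1]. The direct edge of a triangle is uniform on [b−σ,b], where b depends on the triangle. Define

Y_j = min{1, 6σ(3/2)^j} for 0 ≤ j ≤ k.

The assumption on κ gives Y_k = 1. Going backwards from the tail towards s, we use:

- k *fine* triangles with b = σ;
- k *middle* triangles with b = Y₀, Y₁,…,Y_{k−1}, in this order;
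- k *coarse* triangles with b = 1.

All these intervals lie in [0,1]. The heuristic is

h(v_i) = 2(r−i) + k,  h(q_i) = h(v_{i−1}),  h(z_j) = k − j,

and h = 0 on the final path.

### 4.2 The order is lexicographic

Along a path, the f-value changes as follows.

- A direct edge lowers it by at least 1.
- The first edge of a detour raises it by an amount in (0,1].
- A complete detour does not raise it.
- A tail edge does not raise it.

In particular, all f-values in the chain and the tail are at most h(s) + 1 = 7k + 1.

Encode a path to z_j by x ∈ {0,1}^r, where x_i = 1 means that it takes detour i. Suppose that x and x′ first differ at position i, with x_i = 0. Let φ be their common f-value at v_{i−1}. All later f-values on x are at most φ, whereas the f-value of x′ at q_i exceeds φ. So x ≺ x′. Thus ≺ is the lexicographic order on the paths to z_j.

Let π_i be the *saving* of triangle i: the weight of its direct edge minus the length of its detour. The savings are independent. A triangle with parameter b has saving distributed as

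b − σS,

where S is a sum of three independent uniform variables on [0,1]. We will use that Pr(S < y) = y³/6 for 0 ≤ y ≤ 1.

The length of the path x is −Σ π_i x_i plus a term independent of x. Hence all k tail nodes have the same number N of records.

### 4.3 Counting records

**Lemma 10.** E N ≥ κk²/864.

*Proof.* Build the chain backwards by repeatedly prepending a triangle. At each stage, a record is a bit string that is shorter, as a path, than all lexicographically earlier strings. Its *excess* is its path length minus the minimum path length. Let F(y) be the number of records with excess less than y, and let Φ(y) = E F(y). Always F(y) = 0 for y ≤ 0. For the empty chain, F(y) = 1 for y > 0.

Prepend a triangle with saving π, which is independent of F. If π ≤ 0, the number of records and their excesses do not change. If π > 0, the new records are:

- the strings 0x, for all old records x, with excess increased by π;
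- the strings 1x, for all old records x of excess less than π, with unchanged excess.

So in all cases the number of records grows by F(π), and the new counting function satisfies, for y > 0,

F_new(y) = F(π) + F(y−π) if 0 < π < y, and F_new(y) = F(y) otherwise.  (7)

*Fine triangles.* Suppose Φ(y) ≥ 1 + αy on (0,σ]. For y in this interval, (7) gives

Φ_new(y) ≥ 1 + αy + Pr(0 < π < y).

For a fine triangle,

Pr(0 < π < y) = (1 − (1 − y/σ)³)/6 ≥ y/(6σ).

Starting from α = 0, the k fine triangles therefore give Φ(y) ≥ ky/(6σ) on (0,σ]. Put c = kκ/36. Since Φ is nondecreasing, Φ(y) ≥ cy on (0,6σ], and hence on (0,Y₀].

*Middle triangles.* By (7), the inequality Φ(y) ≥ cy on an interval (0,Y] is preserved by prepending any triangle. If π ∈ [Y/2,Y] almost surely, the inequality extends to (0,3Y/2]. Indeed, for Y < y ≤ 3Y/2, both π and y−π lie in (0,Y].

Suppose the inequality holds on (0,Y_j], and prepend the triangle with b = Y_j. If Y_j < 1, then Y_j ≥ 6σ, so

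π ∈ [Y_j − 3σ, Y_j] ⊆ [Y_j/2, Y_j].

The inequality therefore extends to (0,Y_{j+1}]. If Y_j = 1, then Y_{j+1} = 1 and no extension is needed. After the middle triangles, Φ(y) ≥ cy on (0,1], and this remains true at all later stages.

*Coarse triangles.* Here 1 − S ≤ π ≤ 1. Each coarse triangle increases the expected number of records by

E Φ(π) ≥ c · E max{1−S, 0} = c ∫₀¹ (y³/6) dy = c/24.

There are k coarse triangles, so E N ≥ kc/24 = κk²/864. ∎

### 4.4 Proof of Theorem 2

Let 𝓔 be the event that the final path has length greater than 8k. It is independent of N, and it has probability 1 if κ ≥ 2. In general, this length has mean at least ℓ/2, and 8k ≤ ℓ/4. Hoeffding's inequality gives

Pr(𝓔) ≥ 1 − e^(−ℓ/8) ≥ 1 − e^(−n/10) ≥ 1/2.

On 𝓔, the heuristic is admissible, because it is at most 7k everywhere and is zero on the final path. Also, every path to t has f-value greater than 7k + 1, so it comes after every path to a tail node in the order ≺. By Lemma 6, the ordinary run then expands each tail node N times before it stops. Its expected number of expansions is at least

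k · Pr(𝓔) · E N ≥ κk³/1728 = Ω(κn³).

Making the graph undirected creates no new simple paths from s to the tail nodes or to t. So the same bound holds for the undirected version.

It remains to reach exactly m edges in the directed graph. Order the nodes as v₀, q₁, v₁,…,q_r, v_r, z₁,…,z_k, followed by the rest of the final path. Add edges pointing backwards in this order, with weights uniform on [1−σ,1]. There are n(n−1)/2 such edges available.

No path to a tail node uses a backward edge. Indeed, no forward edge jumps over a node other than some q_i. So the first backward edge on a simple path must lead to some q_i with v_i already visited. From there the tail cannot be reached without visiting v_i again. Also, every route from the chain or the tail to t still uses all edges of the final path. The preceding analysis is therefore unchanged.

We must add m − (n − 1 + 3k) ≥ m/3 edges. At least 6k² of the available backward edges leave tail nodes, and we add those first. The tail nodes then have total out-degree at least min{m/3, 6k²} = Ω(m). Each is expanded Ω(κn²) times in expectation, which gives Ω(κn²m) expected edge scans. ∎

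**Remark.** Theorem 3 is also tight whenever 1 ≤ κΔ/n ≤ (3/2)^⌊n/40⌋. Take the construction with parameter κ′ = κΔ/n, and multiply all weights and heuristic values by Δ/n. The densities are now at most κ, and 0 ≤ h ≤ Δ. The run is unchanged, so it has Ω(κ′n³) = Ω(κn²Δ) expected expansions.

## 5. Dijkstra's algorithm with negative weights

Dijkstra's algorithm with reopening is the exhaustive run with h = 0. As in [CY], let the weights of a simple directed graph be independent, with densities on [−1,1] bounded by κ, and assume that almost surely there is no negative cycle.

**Corollary 11.** In this model, the expected number of iterations is at most 30κn³. For n ≥ 40 and 2 ≤ κ ≤ (3/2)^⌊n/40⌋, there are acyclic instances on which it is Ω(κn³).

*Proof.* Let a_e be the essential infimum of w_e. No cycle has negative a-weight, since by independence it would otherwise have negative w-weight with positive probability. So there is a deterministic potential h with a_{(u,v)} + h(u) − h(v) ≥ 0 on every edge.

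The weights w̃_{(u,v)} = w_{(u,v)} + h(u) − h(v) are independent, are almost surely nonnegative, and have densities at most κ. For every path P to v,

w̃(P) + h(v) = w(P) + h(s).

Hence the exhaustive run of A\* on (w̃,h) coincides with Dijkstra's algorithm on w. Two paths to the same node differ in length by at most 2(n−1). Since κ ≥ 1/2, Theorem 3 gives E N_v ≤ 2 + 30κn(n−1) ≤ 30κn².

For the lower bound, take the acyclic instance of Section 4.1 with parameter κ/2. Give each edge (u,v) the new weight (w_{(u,v)} + h(v) − h(u))/2. These weights lie in [−1,1] and have densities at most κ. Dijkstra's algorithm on them reproduces the exhaustive run of A\*, which has Ω(κn³) expected expansions. ∎

## References

[BR] T. Brunsch and H. Röglin. Lower bounds for the smoothed number of Pareto optimal solutions. arXiv:1012.1163. See also T. Brunsch, N. Goyal, L. Rademacher and H. Röglin, Lower bounds for the average and smoothed number of Pareto-optima, *Theory of Computing* 10 (2014), 237–256.

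[BRV] R. Beier, H. Röglin and B. Vöcking. The smoothed number of Pareto optimal solutions in bicriteria integer optimization. *IPCO* 2007, 53–67.

[BV1] R. Beier and B. Vöcking. Random knapsack in expected polynomial time. *J. Comput. Syst. Sci.* 69 (2004), 306–329.

[BV2] R. Beier and B. Vöcking. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* 35 (2006), 855–881.

[CY] Z. Chen and H. Yao. Smoothed analysis of inconsistent A\*. arXiv:2609.23680, 2026.

[F+] A. Felner, U. Zahavi, R. Holte, J. Schaeffer, N. Sturtevant and Z. Zhang. Inconsistent heuristics in theory and practice. *Artificial Intelligence* 175 (2011), 1570–1603.

[H+] M. Helmert, T. Lattimore, L. H. S. Lelis, L. Orseau and N. R. Sturtevant. Iterative budgeted exponential search. *IJCAI* 2019; arXiv:1907.13062.

[M] A. Martelli. On the complexity of admissible search algorithms. *Artificial Intelligence* 8 (1977), 1–13.
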